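\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}

\begin{document}
\title[SKT circle bundles]{Strong K\"ahler with torsion structures on circle
bundles: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fern\'andez, Fino,
Ugarte and Villacampa on strong K\"ahler with torsion (SKT) structures on an
$S^1$-bundle over an almost contact metric manifold $N$. Their conditions are
always sufficient, and they are necessary if $N$ is normal or the curvature has
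type $(1,1)$. Compact examples show that, contrary to the printed statement,
they are not necessary in general. Our argument gives the correct criterion for
arbitrary $N$, and it also covers Riemannian cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,h)$ be a Hermitian manifold with fundamental form
$F=h(\cdot,J\cdot)$. Up to sign, the torsion of its Bismut connection
\cite{Bi} is the $3$-form $JdF=dF(J\cdot,J\cdot,J\cdot)$. When this form is
closed, the structure is called {\em strong K\"ahler with torsion} ({\em SKT}).
An almost Hermitian structure is therefore SKT when two conditions hold: $J$ is
integrable, and $d(JdF)=0$.

Ogawa \cite{Og} defined an almost Hermitian structure $(J,h)$ on a principal
$S^1$-bundle, with connection form $\theta$ and curvature $\Omega$, over an
almost contact metric manifold $(N,I,\xi,\eta,g)$. Put $\omega=g(\cdot,I\cdot)$.
The main theorem of Fern\'andez, Fino, Ugarte and Villacampa
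\cite[Theorem 2.3]{FFUV} states that $(J,h)$ is SKT if and only if $N$ is
normal, $d\theta$ is $J$-invariant and
\begin{equation}\label{ffuv}
\begin{aligned}
d\big(I(i_\xi d\omega)\big)&=0,\\
d\big(I(d\omega)-d\eta\wedge\eta\big)&=\big(\Omega-I(i_\xi d\omega)\big)\wedge\Omega .
\end{aligned}
\end{equation}
Their proof takes integrability from \cite{Og} and the identity $i_\xi d\eta=0$
from \cite{Bl}, and then computes $JdF$ in adapted coframes. For normal $N$, one
can also apply Swann's general formulas for the Nijenhuis tensor and the torsion
of a twist \cite[Sections 3 and 4]{Sw} to $N\times S^1$.

In Section~\ref{bundles} we give a proof that needs none of these tools. The
point is that the $(0,1)$-vectors of $J$ are the horizontal lifts, for the
complex connection form $\theta+i\eta$, of a distribution $E$ on $N$ that does
not depend on the bundle. Integrability, normality and the $J$-invariance of
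$d\theta$ and $d\eta$ can all be read off from $E$.

This description also shows that the statement needs a correction. The
integrability criterion is recalled in \cite{FFUV} for a normal base, but it is
then used as if the integrability of $J$ implied normality; that stronger form
also appears in \cite[Section 2.3]{Mar}. In fact an SKT bundle need not have a
normal base or $J$-invariant curvature (Example~\ref{torus}), and it need not
satisfy \eqref{ffuv} (Example~\ref{nil}). So the unrestricted ``only if'' is
false. Theorem~\ref{main} proves the ``if'' without restriction, and the ``only
if'' whenever $N$ is normal or $d\theta$ is $J$-invariant. In every other case
an SKT bundle is a counterexample, so no more of the printed statement can be
kept. The theorem also gives a criterion valid in all cases. In
Section~\ref{cones} we deduce the result on Riemannian cones
\cite[Theorem 3.1]{FFUV}, which needs no correction.

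Several ingredients have appeared before. When $E$ is involutive it makes the
flow of $\xi$ transversely holomorphic, and Manjar\'{\i}n \cite{Man} used this
viewpoint to construct complex structures on circle bundles over normal almost
contact manifolds. For torus bundles and twists, it is known that integrability
may constrain only a complex combination of two curvature forms
\cite[Section 3.3]{Sw}. Identity \eqref{Jalpha} below is obtained for $d\omega$
in \cite{FFUV} and stated for all forms in \cite[Lemma 3.2]{Mar}. Our last step,
differentiating $JdF$ and separating the terms that contain $\theta$, is the
same as in \cite{FFUV}.

\section{SKT structures on $S^1$-bundles}\label{bundles}

Let $(I,\xi,\eta,g)$ be an almost contact metric structure on $N^{2n+1}$, so that
$$
I^2=-\mathrm{Id}+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad
g(I\cdot,I\cdot)=g-\eta\otimes\eta .
$$
These identities imply $I\xi=0$ and $\eta\circ I=0$. We set
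$\omega=g(\cdot,I\cdot)$ and
$$
E=\C\,\xi\oplus\{X\in TN\otimes\C \ :\ IX=-iX\}.
$$
A $2$-form $\beta$ {\em vanishes on $E$} if $\beta(X,Y)=0$ for all $X,Y\in E$.
An endomorphism $K$ acts on forms by $K\alpha=\alpha(K\cdot,\dots,K\cdot)$, and
$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ for $1$-forms.

Let $\pi\colon P\to N$ be a principal bundle with group $S^1=\R/\Z$ or $\R$,
and let $\theta$ be a connection form with $d\theta=\pi^*\Omega$. Every closed
integral $2$-form $\Omega$ arises in this way from an $S^1$-bundle \cite{Kob}.
Since $\pi^*$ is injective, we omit it from the notation. A vector $V$ tangent
to $P$ is determined by $\pi_*V$ and $\theta(V)$, and Ogawa's structure is
\begin{equation}\label{J}
\pi_*JV=I\pi_*V+\theta(V)\,\xi,\qquad \theta(JV)=-\eta(\pi_*V),\qquad
h=g+\theta\otimes\theta .
\end{equation}
It follows that $J\eta=\theta$, $J\theta=-\eta$ and
$F=\omega+\eta\wedge\theta$. As usual, $J$ is integrable when its
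$(-i)$-eigenbundle $T^{0,1}P$ is involutive.

\begin{definition}\label{normal} \cite{SH}
The manifold $N$ is {\em normal} when $J$ is integrable in the case
$P=N\times\R$, $\theta=dt$.
\end{definition}

Finally, we introduce two forms on $N$:
$$
A=I(d\omega)-I(d\eta)\wedge\eta,\qquad
B=I(i_\xi d\omega)-I(i_\xi d\eta)\wedge\eta-I\Omega .
$$

\begin{theorem}\label{main}
Let $N$ be any almost contact metric manifold, and let $(J,h)$ be the structure
\eqref{J} on $P$.
\begin{enumerate}
\item[(a)] $(J,h)$ is {\rm SKT} if and only if
\begin{gather}
E\text{ is involutive},\qquad \Omega+i\,d\eta\text{ vanishes on }E,\label{int}\\
dB=0,\qquad dA+\Omega\wedge B=0.\label{closed}
\end{gather}
\item[(b)] If $N$ is normal, $d\theta$ is $J$-invariant and \eqref{ffuv} holds,
then $(J,h)$ is {\rm SKT}. Conversely, if $(J,h)$ is {\rm SKT} and either of the
first two conditions holds, then all three hold.
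\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $V$ be a complex tangent vector and $X=\pi_*V$. By \eqref{J}, the
equation $JV=-iV$ means that $\theta(V)=-i\eta(X)$ and $IX=-i(X-\eta(X)\xi)$.
The last equality says that $X\in E$. Hence
$$
T^{0,1}P=\{V\ :\ \pi_*V\in E,\ \ (\theta+i\eta)(V)=0\}.
$$
Each local section $X$ of $E$ has a unique lift $\tilde X$ annihilated by
$\theta+i\eta$. These lifts span $T^{0,1}P$, and
$$
\pi_*[\tilde X,\tilde Y]=[X,Y],\qquad
(\theta+i\eta)([\tilde X,\tilde Y])=-(\Omega+i\,d\eta)(X,Y).
$$
So $J$ is integrable exactly when \eqref{int} holds.

Now substitute the first formula of \eqref{J} into a form $\alpha$ on $N$. The
terms containing $\xi$ more than once vanish, which leaves
\begin{equation}\label{Jalpha}
J\alpha=I\alpha+\theta\wedge I(i_\xi\alpha).
\end{equation}
From $dF=d\omega+d\eta\wedge\theta-\eta\wedge\Omega$ we obtain
\begin{equation}\label{JdF}
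JdF=J(d\omega)-J(d\eta)\wedge\eta-\theta\wedge J\Omega=A+\theta\wedge B .
\end{equation}
Thus $d(JdF)=(dA+\Omega\wedge B)-\theta\wedge dB$. Since $A$, $B$ and $\Omega$
are forms on $N$, this is zero exactly when \eqref{closed} holds.

(b) Applied to $N\times\R$, the integrability criterion \eqref{int} says that
$N$ is normal if and only if $E$ is involutive and $d\eta$ vanishes on $E$. A
real $2$-form is $J$-invariant if and only if its $(0,2)$-part is zero. For a
form on $N$, this means that it vanishes on $\pi_*T^{0,1}P=E$.

Consequently, if $N$ is normal or $d\theta$ is $J$-invariant, then one summand
of $\Omega+i\,d\eta$ vanishes on $E$, and \eqref{int} is equivalent to having
both properties. When both hold, $J(d\eta)=d\eta$ and $J\Omega=\Omega$, so
\eqref{JdF} gives
\begin{equation}\label{AB}
A=I(d\omega)-d\eta\wedge\eta,\qquad B=I(i_\xi d\omega)-\Omega .
\end{equation}
As $d\Omega=0$, the equations \eqref{closed} become \eqref{ffuv}.
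\end{proof}

\begin{remark}
We count K\"ahler structures as SKT, as in \cite[Section 2]{FFUV}. By
\eqref{JdF}, to exclude them one adds the condition that $A$ and $B$ are not
both identically zero.
\end{remark}

A normal manifold $N$ with $d\omega=0$ is called {\em quasi-Sasakian}. For these
manifolds, part (b) reduces to the criterion in \cite[Corollary 2.4]{FFUV}.

\begin{corollary}
Over a quasi-Sasakian manifold, $(J,h)$ is {\rm SKT} if and only if $d\theta$ is
$J$-invariant and $d\eta\wedge d\eta+\Omega\wedge\Omega=0$.
\end{corollary}

\subsection{Examples}

The following compact examples show that the converse in
Theorem~\ref{main}(b) needs its hypothesis. In the first one, the SKT condition
is checked directly from the definition.

\begin{example}\label{torus}
On $N=(\R/2\pi\Z)^3$, with coordinates $x,y,s$, consider the coframe
$$
a=\cos s\,dx+\sin s\,dy,\qquad b=\cos s\,dy-\sin s\,dx,\qquad \eta=ds+a .
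$$
Then $da=ds\wedge b$ and $db=a\wedge ds$. Define an almost contact metric
structure by
$$
\xi=\partial_s,\qquad Ia=b,\qquad Ib=-a,\qquad I\eta=0,\qquad
g=a^2+b^2+\eta^2 ,
$$
so that $\omega=a\wedge b=dx\wedge dy$. On $P=N\times S^1$ take $\theta=dt+b$,
whose curvature is $\Omega=a\wedge ds$.

Since $a(\xi)=b(\xi)=0$, we have $Ja=b$ and $Jb=-a$, and hence $Jdx=dy$. Also
$Jds=J(\eta-a)=\theta-b=dt$. So $J$ has constant coefficients and is integrable.
Moreover,
\begin{gather*}
F=2\,dx\wedge dy+ds\wedge dt+da+a\wedge dt,\\
dF=ds\wedge b\wedge dt\neq0,\qquad JdF=dt\wedge a\wedge ds=dt\wedge db .
\end{gather*}
Thus $(J,h)$ is SKT and not K\"ahler. However, $J\Omega=b\wedge dt\ne\Omega$, so
$d\theta$ is not $J$-invariant. Also $J(d\eta)=a\wedge dt\neq d\eta$, so $d\eta$
does not vanish on $E$ and $N$ is not normal.
\end{example}

The equations \eqref{ffuv} can fail as well. The total space in the next example
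is one of the SKT nilmanifolds of Fino, Parton and Salamon \cite{FPS}.

\begin{example}\label{nil}
On $\R^4/\Z^4$ write $e^j=dx^j$, $e^{jk}=e^j\wedge e^k$ and
$$
\omega=e^{12}+e^{34},\qquad \rho=e^{13}-e^{24},\qquad \tau=e^{14}+e^{23}.
$$
Each of these three forms has square $2e^{1234}$, and their mixed products
vanish. Let $N^5$ be a circle bundle over this torus, with generator $\xi$ and
connection form $\eta$, such that $d\eta=\omega+\rho$. Declare
$e^1,\dots,e^4,\eta$ orthonormal, and set $I\eta=0$, $Ie^{2j-1}=e^{2j}$ and
$Ie^{2j}=-e^{2j-1}$ for $j=1,2$. The fundamental form is $\omega$, and
$I\omega=\omega$, $I\rho=-\rho$, $I\tau=-\tau$. Let $P\to N$ have curvature
$\Omega=\omega+\tau$.

Here $E$ is the common kernel of the closed forms $\varphi^1=e^1-ie^2$ and
$\varphi^2=e^3-ie^4$, so it is involutive. The form $\omega$ vanishes on $E$,
and therefore so does
$$
\Omega+i\,d\eta=(1+i)\,\omega+i\,\varphi^1\wedge\varphi^2 .
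$$
Next, $A=(\rho-\omega)\wedge\eta$ and $B=\tau-\omega$. Hence $dB=0$,
$dA=\rho^2-\omega^2=0$ and $\Omega\wedge B=\tau^2-\omega^2=0$. By
Theorem~\ref{main}(a), $(J,h)$ is SKT, and it is not K\"ahler since $B\ne0$. Yet
the two sides of the second equation in \eqref{ffuv} are $-4e^{1234}$ and
$4e^{1234}$.
\end{example}

Products with flat K\"ahler tori give examples of the first kind for all
$n\ge1$, and of the second kind for all $n\geq 2$.

\section{SKT structures on Riemannian cones}\label{cones}

On $N\times\R^+$ put $\theta=dt/t$ and define $(J,h)$ by \eqref{J}. The
Riemannian cone over $N$ is the almost Hermitian manifold
$(N\times\R^+,J,t^2h)$. Its metric is $t^2g+dt^2$, and its fundamental form is
$t^2F=t^2\omega+t\,\eta\wedge dt$.

\begin{theorem}[{\cite[Theorem 3.1]{FFUV}}]
The Riemannian cone over an almost contact metric manifold $N$ is {\rm SKT} if
and only if $N$ is normal and
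\begin{equation}\label{cone}
2I(d\omega)-2\,d\eta\wedge\eta-4\,\eta\wedge\omega=d\big(I(i_\xi d\omega)\big).
\end{equation}
\end{theorem}

\begin{proof}
In the coordinate $\log t$, the structure $J$ is that of
Definition~\ref{normal}, so it is integrable exactly when $N$ is normal. Assume
this, and put $C=A-2\,\eta\wedge\omega$. Since
$d(t^2F)=t^2(dF+2\,\theta\wedge F)$ and $JF=F$, formula \eqref{JdF} gives
$$
Jd(t^2F)=t^2(C+\theta\wedge B),\qquad
dJd(t^2F)=t^2\big(dC+\theta\wedge(2C-dB)\big).
$$
The equation $2C=dB$ implies $dC=0$, so it is equivalent to the SKT condition.
By \eqref{AB} with $\Omega=0$, this equation is \eqref{cone}.
\end{proof}

\end{document}
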